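\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\fdot}{{\,\cdot\,}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
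\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A characterization of probability measure-valued\\ polynomial diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the generators of probability measure-valued polynomial diffusions, for any locally compact Polish type space and any dense space of test functions. Solutions whose moments are polynomial in the initial condition exist if and only if the noise is the sum of a resampling term and a transport term dominated by the diffusive part of the drift operator. If the test functions form an algebra, or a core of a Feller generator, the same condition is equivalent to the mere existence of solutions. An example shows that this last equivalence fails for general domains. This replaces the sufficient condition of \citet{CLS:19} by an exact one. We also show that the moment formula, which they assume in order to obtain uniqueness, follows from uniqueness. For bounded resampling rates, a range condition on the second dual operator alone gives well-posedness.
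\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we determine which operators generate probability measure-valued polynomial diffusions. These processes were introduced by \citet{CLS:19}, and include Fleming--Viot processes as well as conditional laws of jump-diffusions given a common noise. They solve martingale problems for operators of the form
\begin{equation}\label{eq:L}
Lp(\nu)=\langle B(\partial p(\nu)),\nu\rangle+\frac12\langle Q(\partial^2p(\nu)),\nu^2\rangle,
\end{equation}
where $\nu$ is a probability measure on a locally compact Polish space $E$. The operator $B$ acts on a dense space $D$ of continuous functions, and $Q$ acts on $D\otimes D$.

The main existence result of \citet[Theorem~5.6]{CLS:19} covers
\begin{equation}\label{eq:old}
Q(g\otimes g)(x,y)=\frac12\alpha(x,y)(g(x)-g(y))^2+\sum_{i=1}^nA_ig(x)A_ig(y).
\end{equation}
Here $\alpha\ge0$ is a symmetric resampling rate, each $A_i$ generates a group of positive isometries and has $D$ and $A_i(D)$ in its domain, and $B-\frac12\sum_iA_i^2$ satisfies the positive maximum principle. Uniqueness is obtained if, in addition, a moment formula holds for every order. A converse is proved when $D$ contains all continuous functions and when $B=0$; in both cases the $A_i$ vanish. There are also partial necessary conditions for $E=\R$. The finite-dimensional case is due to \citet{FL:16}.

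Later work has widened the scope of the theory. \citet{LS:20} treat non-polynomial generators with jumps, and give optimality conditions suited to a common noise driven by finitely many vector fields on $\R^d$. \citet{CS:21} prove moment formulas on Banach spaces, assuming that the dual equations can be solved. \citet{CDGS:24} study nonnegative measures, again with a characterization for the full domain. To our knowledge, no necessary and sufficient condition was available that allows for a transport term, even for $E=\R$ with smooth test functions.

We give such a condition for arbitrary $E$ and $D$. The finite sum in \eqref{eq:old} is replaced by an inner product $A_xg\cdot A_yg$ in some Hilbert space, with no regularity in $x$ and no group structure. The condition on $B-\frac12\sum_iA_i^2$ becomes an inequality at single points. We call such pairs $(B,Q)$ \emph{admissible}. Our main result, Theorem~\ref{T:main}, shows that admissibility is equivalent to the existence of solutions whose moments are polynomial in the initial condition. If $D$ is an algebra or a core of a Feller generator, it is equivalent to the existence of solutions of any kind. On $\R^d$ this gives an explicit list of all generators. The list contains, for instance, the critical rate $\alpha(x,y)=2\kappa|x-y|^{-2}$ combined with Brownian mutation on $\R$, for which solutions exist exactly when $\kappa\le1$.

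One might expect existence alone to force admissibility for every dense $D$. This is false. We construct a polynomial diffusion with a noise of Dean--Kawasaki type, for which no choice of solutions satisfies the moment formula.

We also revisit the uniqueness statement. For admissible pairs, well-posedness implies the moment formula of every order, with Markov semigroups on $E^k$. For bounded $\alpha$, continuous off the diagonal, well-posedness follows from a range condition of order two, and order one is not enough. When $B=0$, well-posedness holds with no bound on $\alpha$.

Several of our tools come from elsewhere. Existence rests on the theorem on sums from the theory of viscosity solutions \citep{CIL:92}. A covariance kernel dominated by the carr\'e-du-champ is the basic datum in the theory of stochastic flows of \citet{LR:02,LR:04}. We also borrow from them the idea of conditioning on the driving noise and comparing second moments. The counterexample uses a cancellation similar to the one behind the drift of the Wasserstein diffusion of \citet{RS:09}.

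The paper proceeds as follows. Notation is fixed in the next subsection, and admissible pairs are defined in Section~\ref{S:adm}. Section~\ref{S:opt} develops the optimality conditions. The main results are in Section~\ref{S:main}, and Section~\ref{S:ex} contains applications and the counterexample. The three longer proofs are given in appendices.

\subsection{Notation and basic definitions}

We follow the notation of \citet{CLS:19}, and quote their results with the numbering of the arXiv version.

\begin{itemize}
\item $E^\Delta$ is the one-point compactification of $E$, with $E^\Delta=E$ if $E$ is compact. The space $M_1(E)$ of probability measures carries the weak topology, and is a subspace of the compact space $M_1(E^\Delta)$.

\item $C_\Delta(E)$ is identified with $C(E^\Delta)$, and $\widehat C_\Delta(E^k)$ with the symmetric continuous functions on $(E^\Delta)^k$. The supremum norm is $\|\fdot\|$, and $\langle f,\nu^k\rangle$ is the integral of $f$ against the $k$-fold product of $\nu$. Tensor products of functions are symmetric. We set $\Psi(f)(x,y)=\frac12(f(x,x)+f(y,y))-f(x,y)$.

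\item $D\subseteq C_\Delta(E)$ is a dense linear subspace containing $1$, and $D^{\otimes k}$ is the span of the functions $g^{\otimes k}$, $g\in D$. The space $P^D$ consists of all $p(\nu)=\phi(\langle\Phi,\nu\rangle)$ with $\phi$ a polynomial and $\Phi=(\Phi_1,\ldots,\Phi_N)\in D^N$. For such $p$,
\[
\partial p(\nu)=\sum_r\partial_r\phi(\langle\Phi,\nu\rangle)\Phi_r,\qquad
\partial^2p(\nu)=\sum_{r,s}\partial^2_{rs}\phi(\langle\Phi,\nu\rangle)\Phi_r\otimes\Phi_s .
\]

\item $L$ is given by \eqref{eq:L}, for linear maps $B\colon D\to C_\Delta(E)$ and $Q\colon D\otimes D\to\widehat C_\Delta(E^2)$. The \emph{$k$-th dual operator} $L_k\colon D^{\otimes k}\to\widehat C_\Delta(E^k)$ is determined by
\[
L_kg^{\otimes k}(x)=\sum_iBg(x_i)\prod_{l\ne i}g(x_l)+\sum_{i<j}Q(g\otimes g)(x_i,x_j)\prod_{l\ne i,j}g(x_l).
\]
It maps the coefficient $f$ of $p(\nu)=\langle f,\nu^k\rangle$ to the coefficient of $Lp$.
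\end{itemize}

As in \citet[Theorem~5.6]{CLS:19}, \emph{we assume throughout that $B1=0$ and that $B$ is $E$-conservative}. The latter means that there are $g_n\in D\cap C_0(E)$ with $g_n\to1$ on $E$ and $(Bg_n)^-\to0$ on $E^\Delta$, boundedly and pointwise. For compact $E$ it is automatic.

An operator $\Acal$ with $\Acal1=0$ satisfies the \emph{positive maximum principle} if $\Acal f(x)\le0$ at every maximizer $x$ of $f$. A \emph{solution} starting at $\nu$ is a c\`adl\`ag $M_1(E^\Delta)$-valued process $X$ with $X_0=\nu$ such that
\begin{equation}\label{eq:MP}
p(X_t)-\int_0^tLp(X_s)\,ds
\end{equation}
is a martingale for every $p\in P^D$. The martingale problem is \emph{well-posed} if for each $\nu\in M_1(E)$ there is a solution, unique in law. We use three known facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Every solution is continuous, and stays in $M_1(E)$ if it starts there. If $L$ satisfies the positive maximum principle on $M_1(E^\Delta)$, there is a solution starting at each $\nu\in M_1(E^\Delta)$. See \citet[Lemma~5.2 and the proof of Lemma~D.2]{CLS:19}.

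\item\label{F2} By separability, $D$ has a dense subspace $D_0\ni1$ of countable dimension such that the graph of $L$ on $P^{D_0}$ is dense in its graph on $P^D$. Let $X^n$ be c\`adl\`ag processes with deterministic $X^n_0\to\nu$. Suppose that, for each $p\in P^{D_0}$, \eqref{eq:MP} is a martingale for $X^n$ once $Lp$ is changed by a term tending uniformly to zero. Then the $X^n$ are tight, and every limit is a solution starting at $\nu$. See \citet[Theorems~3.9.1 and~3.9.4, and the proof of Lemma~4.5.1]{EK:05}.

\item\label{F3} Let $X$ be a solution starting at $\nu$, and let $g\in D$. The martingale part of $\langle g,X\rangle$ has quadratic variation $\int\langle Q(g\otimes g),X_s^2\rangle ds$. Hence $\E[\langle g,X_t-\nu\rangle^4]\le C_gt^2$ for $t\le1$. Since $D$ is dense, $X_t$ lies outside a given neighborhood of $\nu$ with probability $O(t^2)$. Moreover, as $t\downarrow0$,
\[
t^{-1}\E[\langle g,X_t-\nu\rangle]\to\langle Bg,\nu\rangle,\qquad
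t^{-1}\E[\langle g,X_t-\nu\rangle^2]\to\langle Q(g\otimes g),\nu^2\rangle,
\]
uniformly over all $\nu$ and all solutions.
\end{enumerate}

\section{Admissible pairs}\label{S:adm}

In this section we introduce the condition on $(B,Q)$ that appears in the main result, as well as a regularity property of the domain.

\begin{definition}\label{D:adm}
The pair $(B,Q)$ is \emph{admissible} if the following two conditions hold.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} There are a symmetric function $\alpha\colon(E^\Delta)^2\to\R_+$, a real Hilbert space $\Hcal$, and linear maps $A_x\colon D\to\Hcal$ with $A_x1=0$, such that for all $g\in D$ and $x,y\in E^\Delta$,
\[
Q(g\otimes g)(x,y)=\frac12\alpha(x,y)(g(x)-g(y))^2+A_xg\cdot A_yg .
\]
\item\label{A2} If $h,g_1,\ldots,g_n\in D$ vanish at $x\in E^\Delta$, and $h\ge\delta\wedge\sum_rg_r^2$ for some $\delta>0$, then
\[
Bh(x)\ge\sum_{r=1}^nQ(g_r\otimes g_r)(x,x).
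\]
\end{enumerate}
\end{definition}

We always take $\alpha=0$ on the diagonal. The space $\Hcal$ need not be separable, and only the sum of the two terms in \ref{A1} has to be continuous. Condition \ref{A2} with $n=0$ is the positive maximum principle for $B$. The truncation at $\delta$ prevents the jumps of $B$ from paying for the transport term.

\begin{remark}
The pairs in \citet[Theorem~5.6]{CLS:19} are admissible. Indeed, \eqref{eq:old} gives \ref{A1} with $\Hcal=\R^n$, after extending $\alpha$ by continuity. The group generated by $A_i$ acts by composition with a flow. Expanding the inequality in \ref{A2} along this flow gives $\frac12A_i^2h(x)\ge\sum_r(A_ig_r(x))^2$. Now sum over $i$ and use $(B-\frac12\sum_iA_i^2)h(x)\ge0$.
\end{remark}

\begin{definition}\label{D:reg}
The operator $B$ is \emph{regular} if for all $\Phi\in D^N$, convex $\phi\in C^2(\R^N)$, and $\eta>0$, there is $u\in D$ with
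\begin{equation}\label{eq:reg}
0\le u-\phi(\Phi)\le\eta\qquad\text{and}\qquad Bu\ge\nabla\phi(\Phi)\cdot B\Phi-\eta .
\end{equation}
\end{definition}

This is a Kato type inequality. It holds for the domains used in practice.

\begin{lemma}\label{L:reg}
Let $B$ satisfy the positive maximum principle on $E^\Delta$. If $D$ is an algebra, or if $\lambda-B$ has dense range for some $\lambda>0$, then $B$ is regular.
\end{lemma}

\begin{proof}
Since $B1=0$, it suffices to approximate $\phi(\Phi)$ uniformly and then add a constant.

Let $D$ be an algebra. On a ball containing the range of $\Phi$, approximate $\phi$ in $C^2$ by a polynomial $\psi$ that is convex on the ball. Then $u=\psi(\Phi)\in D$. The function $u-\nabla\psi(\Phi(x))\cdot\Phi$ is minimal at $x$, so $Bu\ge\nabla\psi(\Phi)\cdot B\Phi$.

In the second case the closure $\overline B$ generates a Feller semigroup \citep[Theorem~4.2.2]{EK:05}, and $J_\lambda=\lambda(\lambda-\overline B)^{-1}$ is a probability kernel. For $f=\phi(\Phi)$, convexity gives
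\[
\overline BJ_\lambda f=\lambda(J_\lambda f-f)\ge\lambda\nabla\phi(\Phi)\cdot(J_\lambda\Phi-\Phi)=\nabla\phi(\Phi)\cdot J_\lambda B\Phi .
\]
Take $\lambda$ large, and approximate $J_\lambda f$ in graph norm by an element of $D$.
\end{proof}

\section{Optimality conditions}\label{S:opt}

We first show that admissibility implies the positive maximum principle. The next lemma, a standard fact about dissipative operators, lets us choose the maximizer.

\begin{lemma}\label{L:one}
Let $\Acal$ be a densely defined linear operator on $C(\mathcal X)$, with $\mathcal X$ a compact metric space. If every $f$ in the domain has some maximizer at which $\Acal f\le0$, then this holds at every maximizer.
\end{lemma}

\begin{proof}
Suppose $f$ is maximal at $x$ and $\Acal f>c>0$ on a neighborhood $U$ of $x$. Choose $e$ in the domain with $e(x)>\sup_{U^c}e$. For $\e>0$, all maximizers of $f+\e e$ lie in $U$. For small $\e$ we have $\Acal(f+\e e)>0$ on $U$, a contradiction.
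\end{proof}

We need the following case of the theorem on sums. It is Theorem~3.2 of \citet{CIL:92}, applied with $\mathcal O_i=\Kcal$, $u_i=0$, and $\varphi=-G$.

\begin{lemma}\label{L:sums}
Let $\Kcal\subseteq\R^N$ be compact, let $G\in C^2((\R^N)^k)$ attain its maximum over $\Kcal^k$ at $z=(z_1,\ldots,z_k)$, and let $\e>0$. There are symmetric matrices $Y_1,\ldots,Y_k$ with
\[
\diag(Y_1,\ldots,Y_k)\ge\nabla^2G(z)-\e I
\]
and the following property. Each $(z_i,\nabla_iG(z),Y_i)$ is a limit of triples $(z',b,Y)$, with $z'\in\Kcal$, such that $y\mapsto b\cdot(y-z')+\frac12(y-z')^\top Y(y-z')$ has a local maximum over $\Kcal$ at $z'$.
\end{lemma}

For an admissible pair and $\Phi\in D^N$, let $\Sigma(x,y)$ be the matrix with entries $A_x\Phi_r\cdot A_y\Phi_s$. Note that $\Sigma(x,x)$ is continuous in $x$, since its entries are $Q(\Phi_r\otimes\Phi_s)(x,x)$. We also set
\begin{equation}\label{eq:R}
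R_kf(x)=\frac12\sum_{i\ne j}\alpha(x_i,x_j)\big(f(x^{ij})-f(x)\big),
\end{equation}
where $x^{ij}$ is $x$ with its $j$-th coordinate replaced by $x_i$.

\begin{theorem}\label{T:PMP}
If $(B,Q)$ is admissible, then each $L_k$ satisfies the positive maximum principle on $(E^\Delta)^k$, and $L$ satisfies it on $M_1(E^\Delta)$.
\end{theorem}

\begin{proof}
Write $f\in D^{\otimes k}$ as $f(x)=F(\Phi(x_1),\ldots,\Phi(x_k))$, where $\Phi\in D^N$ and $F$ is affine in each of its $k$ arguments. The block matrix $\mathbf\Sigma(x)=(\Sigma(x_i,x_j))_{i,j}$ is positive semidefinite, and \ref{A1} gives
\begin{equation}\label{eq:Lk}
L_kf(x)=\sum_i\nabla_iF\cdot B\Phi(x_i)+\frac12\tr\big(\nabla^2F\,\mathbf\Sigma(x)\big)+R_kf(x).
\end{equation}
Let $\Kcal$ be the convex hull of $\Phi(E^\Delta)$, and let $z$ maximize $G=F+\e\sum_i|z_i|^2$ over $\Kcal^k$. Lemma~\ref{L:sums} gives $\diag(Y_1,\ldots,Y_k)\ge\nabla^2F(z)+\e I$. The diagonal blocks of $\nabla^2F$ vanish, so each $Y_i$ is positive definite.

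Fix $i$ and an approximating triple $(z',b,Y)$ with $Y$ positive definite. Set
\[
\ell(y)=-b\cdot(y-z'),\qquad q(y)=\tfrac12(y-z')^\top Y(y-z').
\]
For some $\delta>0$ we have $\ell\ge q$ on $\Kcal\cap\{q\le\delta\}$. If $y\in\Kcal$ and $q(y)>\delta$, the segment from $z'$ to $y$ meets $\{q=\delta\}$, and so $\ell(y)\ge\delta$. Thus $\ell\ge\delta\wedge q$ on $\Kcal$. In particular $z'$ is the only minimizer of $\ell$ on $\Kcal$, so $z'=\Phi(x')$ for some $x'\in E^\Delta$. Applying \ref{A2} to $h=\ell(\Phi)$ and the components of $(Y/2)^{1/2}(\Phi-z')$ yields
\[
b\cdot B\Phi(x')+\tfrac12\tr(Y\Sigma(x',x'))\le0.
\]
By compactness we obtain $x_i\in E^\Delta$ with $\Phi(x_i)=z_i$ and
\begin{equation}\label{eq:onept}
\nabla_iG(z)\cdot B\Phi(x_i)+\tfrac12\tr(Y_i\Sigma(x_i,x_i))\le0 .
\end{equation}

The point $x=(x_1,\ldots,x_k)$ maximizes $f(x)+\e\sum_i|\Phi(x_i)|^2$. Since $\alpha$ is symmetric, $R_k$ annihilates the second summand, and hence $R_kf(x)\le0$. Furthermore, $\tr(\nabla^2F\,\mathbf\Sigma(x))\le\sum_i\tr(Y_i\Sigma(x_i,x_i))$. Now \eqref{eq:Lk} and \eqref{eq:onept} give $L_kf(x)\le2k\e\|\Phi\cdot B\Phi\|$. Letting $\e\downarrow0$ produces a maximizer of $f$ at which $L_kf\le0$. Lemma~\ref{L:one}, applied on $(E^\Delta)^k$ modulo permutations, proves the first claim.

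Since $B1=0$ and $Q(1\otimes g)=0$, multiplying $p\in P^D$ by $\langle1,\nu\rangle$ changes neither $p$ nor $Lp$ on $M_1(E^\Delta)$. We may therefore assume $p(\nu)=\langle f,\nu^k\rangle$. For the same reason, $f_n=f\otimes1^{\otimes(n-k)}$ satisfies $L_nf_n=(L_kf)\otimes1^{\otimes(n-k)}$. Comparing sampling with and without replacement gives
\[
f_n(x)=p(\nu_x)+O(1/n),\qquad L_nf_n(x)=Lp(\nu_x)+O(1/n),\qquad\nu_x=\frac1n\sum_i\delta_{x_i},
\]
uniformly in $x$. Let $x^n$ maximize $f_n$. Any limit point of $\nu_{x^n}$ maximizes $p$ and satisfies $Lp\le0$. Lemma~\ref{L:one} completes the proof.
\end{proof}

The converse direction uses a different perturbation argument. It locates points at which $B$ has a finite carr\'e-du-champ, even though $D$ need not contain any squares. For a point $y$, write $[f]_y=f-f(y)$.

\begin{lemma}\label{L:good}
Let $\Phi\in D^N$, and let $U\subseteq E$ be open and nonempty. There is a constant $C=C(\Phi,U)$ with the following property. Let $\phi_1,\ldots,\phi_r\in C^2(\R^N)$, where $r\ge0$, and let $n\in\N$. Let $\eta>0$ be small enough, depending only on these functions, $\Phi$, and $n$. Suppose $u_l\in D$ satisfies \eqref{eq:reg} for $\phi_l$, and set $d_l=u_l-\phi_l(\Phi)$. Then there are $y\in U$ and $h\in D$ with
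\[
h(y)=0,\qquad Bh(y)\le C,\qquad h\ge|[\Phi]_y|^2+n\sum_l[d_l]_y^2 .
\]
\end{lemma}

\begin{proof}
Choose $e\in D$ with $\max e>\sup_{U^c}e+2\max|\Phi|^2+1$. Choose $c$ such that $[\phi_l(\Phi)]_y\le\nabla\phi_l(\Phi(y))\cdot[\Phi]_y+c|[\Phi]_y|^2$ for all $l$ and $y$. Assume $nr\eta^2\le1$ and $2nrc\eta\le1$. A maximizer $y$ of $e+2|\Phi|^2+n\sum_ld_l^2$ then lies in $U$, and
\[
0\ge[e]_y+4\Phi(y)\cdot[\Phi]_y+2|[\Phi]_y|^2+2n\sum_ld_l(y)[d_l]_y+n\sum_l[d_l]_y^2 .
\]
Define
\[
h=-[e]_y-4\Phi(y)\cdot[\Phi]_y-2n\sum_ld_l(y)\big([u_l]_y-\nabla\phi_l(\Phi(y))\cdot[\Phi]_y\big)\in D.
\]
Since $0\le d_l(y)\le\eta$, the choice of $c$ gives the lower bound on $h$. The second part of \eqref{eq:reg} gives $Bh(y)\le\|Be\|+4\|\Phi\cdot B\Phi\|+2$.
\end{proof}

\section{Existence and uniqueness}\label{S:main}

\subsection{Existence and the moment formula}

The following is our main result. In its statement, $X^\nu$ denotes a solution starting at $\nu$.

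\begin{theorem}\label{T:main}
Let $E$ be any locally compact Polish space, and $D\subseteq C_\Delta(E)$ any dense linear subspace containing $1$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item\label{i} The pair $(B,Q)$ is admissible.

\item\label{ii} There is a solution starting at each $\nu\in M_1(E)$. Moreover, for every finite $S\subseteq E$ there are solutions $X^\nu$, $\nu\in M_1(S)$, and probability kernels $T^k_t$ from $S^k$ to $E^k$, such that
\begin{equation}\label{eq:mom}
\E[\langle f,(X^\nu_t)^k\rangle]=\langle T^k_tf,\nu^k\rangle,\qquad k\in\N,\ t\ge0,\ f\in\widehat C_\Delta(E^k).
\end{equation}

\item\label{iii} For every finite $S\subseteq E$ there are solutions $X^\nu$, $\nu\in M_1(S)$, such that for $k=1,2$ the left-hand side of \eqref{eq:mom} is a polynomial in $\nu\in M_1(S)$ of degree at most $k$.
\end{enumerate}
Suppose that $D$ is an algebra, or $\lambda-B$ has dense range for some $\lambda>0$, or $B$ is regular. Then these conditions are also equivalent to:
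\begin{enumerate}[label=(\roman*),start=4]
\item\label{iv} There is a solution starting at each $\nu\in M_1(E)$.
\end{enumerate}
Without such a hypothesis, \ref{iv} does not imply \ref{i}.
\end{theorem}

\begin{proof}
Under \ref{i}, solutions exist by Theorem~\ref{T:PMP} and \ref{F1}. The rest of \ref{ii} is proved in Appendix~\ref{App:A}. Clearly \ref{ii} implies \ref{iii} and \ref{iv}. The implications from \ref{iii} and \ref{iv} to \ref{i} are proved in Appendix~\ref{App:B}. The last assertion is Proposition~\ref{P:counter}.
\end{proof}

In particular, if the first two moments can be made polynomial, then so can all moments. When solutions are unique, the kernels in \eqref{eq:mom} fit together.

\begin{corollary}\label{C:mom}
Let $(B,Q)$ be admissible, and suppose the martingale problem is well-posed. For each $k$ there is a semigroup $(T^k_t)$ on the bounded continuous symmetric functions on $E^k$, given by probability kernels, such that every $M_1(E)$-valued solution satisfies
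\[
\E[\langle f,X_{s+t}^k\rangle\mid\Fcal_s]=\langle T^k_tf,X_s^k\rangle .
\]
For $f\in D^{\otimes k}$ one has $T^k_tf=f+\int_0^tT^k_sL_kf\,ds$.
\end{corollary}

\begin{proof}
For $x\in E^k$ and nonempty $I\subseteq\{1,\ldots,k\}$, let $\nu_I=|I|^{-1}\sum_{i\in I}\delta_{x_i}$. Define
\[
T^k_tf(x)=\frac1{k!}\sum_I(-1)^{k-|I|}|I|^k\,\E[\langle f,(X^{\nu_I}_t)^k\rangle].
\]
By polarization and uniqueness, this agrees on each $S^k$ with the symmetrization of the kernel in \eqref{eq:mom}. It is therefore given by a probability kernel. By \ref{F1}, \ref{F2}, and uniqueness, the law of $X^\nu$ is continuous in $\nu\in M_1(E)$. Hence $T^k_tf$ is continuous, and \eqref{eq:mom} extends from finitely supported measures to all of $M_1(E)$. The Markov property \citep[Theorem~4.4.2]{EK:05} gives the conditional version. A monomial determines its coefficient, so the semigroup property follows, and the last identity follows from \eqref{eq:MP}.
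\end{proof}

Conversely, a moment formula valid for all solutions implies uniqueness \citep[Corollary~5.5]{CLS:19}. In the form above, the moment formula is thus equivalent to well-posedness. We do not claim that $D^{\otimes k}$ is a core for $T^k$.

\subsection{Well-posedness}

Our second result reduces the verification of uniqueness to a single equation in two variables. The proof is in Appendix~\ref{App:C}.

\begin{theorem}\label{T:two}
Let $(B,Q)$ be admissible, with $\alpha$ bounded and continuous off the diagonal of $(E^\Delta)^2$. If $\lambda-L_2$ has dense range in $\widehat C_\Delta(E^2)$ for some $\lambda>0$, then the martingale problem is well-posed. Consequently, the moment formula of Corollary~\ref{C:mom} holds for every $k$.
\end{theorem}

\begin{remark}
One cannot replace $L_2$ by $L_1=B$. By \citet{B:82}, there is a continuous $\tau$, bounded and bounded away from zero, such that $dZ=\tau(Z)dW$ has no strong solution. Let $D=\R+C_c^\infty(\R)$, $Bg=\frac12\tau^2g''$, and $Q(g\otimes g)=(\tau g')\otimes(\tau g')$. The pair is admissible and $\lambda-B$ has dense range. Yet $\delta_{Z_t}$ and the conditional law of $Z_t$ given $W$ are solutions with different laws.

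We do not know whether the bound on $\alpha$ can be dropped in Theorem~\ref{T:two}. It can when $B=0$; see Proposition~\ref{P:mart}.
\end{remark}

\section{Examples and applications}\label{S:ex}

\subsection{Underlying space $\R^d$}

Let $E=\R^d$ and $D=\R+C_c^\infty(\R^d)$. By the theorem of \citet{C:65}, the positive maximum principle forces $B$, in the absence of killing, to be of L\'evy type:
\begin{equation}\label{eq:levy}
Bg=b\cdot\nabla g+\frac12\tr(a\nabla^2g)+\int\big(g(\fdot+\xi)-g-\chi(\xi)\cdot\nabla g\big)F(\fdot,d\xi).
\end{equation}
Here $a(x)$ is positive semidefinite, $\chi$ is a truncation function, and $\int|\xi|^2\wedge1\,F(x,d\xi)<\infty$. A function $c\colon\R^d\times\R^d\to\R^{d\times d}$ is a \emph{positive semidefinite kernel} if every block matrix $(c(x_i,x_j))_{i,j}$ is symmetric and positive semidefinite.

\begin{corollary}\label{C:Rd}
Let $B$ be given by \eqref{eq:levy}. There is a solution starting at each $\nu\in M_1(\R^d)$ if and only if
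\[
Q(g\otimes g)(x,y)=\frac12\alpha(x,y)(g(x)-g(y))^2+\nabla g(x)^\top c(x,y)\nabla g(y),\qquad x,y\in\R^d,
\]
for a symmetric $\alpha\ge0$ and a positive semidefinite kernel $c$ with $c(x,x)\le a(x)$ for all $x$.
\end{corollary}

\begin{proof}
Since $D$ is an algebra, we must identify the admissible pairs. We claim that \ref{A2} holds at $x\in\R^d$ if and only if
\begin{equation}\label{eq:dom}
Q(g\otimes g)(x,x)\le\nabla g(x)^\top a(x)\nabla g(x),\qquad g\in D.
\end{equation}
For functions as in \ref{A2} we have $\nabla h(x)=0$ and $\nabla^2h(x)\ge2\sum_r\nabla g_r(x)\nabla g_r(x)^\top$, so \eqref{eq:dom} suffices. Conversely, let $g(x)=0$ and take $h=\delta\psi(g^2/\delta)$, with $\psi$ smooth and $s\wedge1\le\psi(s)\le s\wedge2$. Then $Bh(x)\to\nabla g(x)^\top a(x)\nabla g(x)$ as $\delta\downarrow0$, by dominated convergence. This proves the claim.

For an admissible pair, \eqref{eq:dom} shows that $A_xg=\sum_i\partial_ig(x)\tau_i(x)$ for some $\tau_i(x)\in\Hcal$. We take $c_{ij}(x,y)=\tau_i(x)\cdot\tau_j(y)$. Conversely, every positive semidefinite kernel has such a representation. It remains to check the point $\Delta$. Elements of $D$ are constant near $\Delta$ and $Q(g\otimes g)$ is continuous. Hence \ref{A1} extends with $A_\Delta=0$ and $\alpha(x,\Delta)=\lim_{y\to\Delta}\alpha(x,y)$. Finally, if $h\ge0=h(\Delta)$, then $Bh\ge0$ near $\Delta$, which gives \ref{A2} at $\Delta$.
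\end{proof}

\begin{example}[Critical resampling]
Let $d=1$, $Bg=\frac12g''$, $\kappa>0$, and
\[
Q(g\otimes g)(x,y)=\kappa\Big(\frac{g(x)-g(y)}{x-y}\Big)^2,
\]
extended continuously to the diagonal. Then $\alpha(x,y)=2\kappa|x-y|^{-2}$ for $x\ne y$, and $c(x,y)=\kappa1_{\{x=y\}}$. Solutions exist for all initial conditions if and only if $\kappa\le1$. This $Q$ is not of the form \eqref{eq:old}; in fact $\Hcal$ cannot be chosen separable.
\end{example}

\begin{example}[Dean--Kawasaki noise]
Let $Q(g\otimes g)(x,y)=\frac12(|\nabla g(x)|^2+|\nabla g(y)|^2)$. Taking $g(x)=g(y)$ and $\nabla g(y)=0\ne\nabla g(x)$ shows that $Q$ is not of the form in Corollary~\ref{C:Rd}. Thus no $B$ gives solutions for all initial conditions. For a multiple of the Laplacian, \citet{KLR:19} prove much more: only certain atomic initial conditions are possible.
\end{example}

\subsection{Polynomial martingales}

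The next result removes the boundedness assumption from the uniqueness statement in \citet[Theorem~5.11]{CLS:19}. Here $E$ and $D$ are arbitrary.

\begin{proposition}\label{P:mart}
Let $B=0$. Solutions exist for all initial conditions if and only if $Q=\alpha\Psi$ for a symmetric $\alpha\ge0$. In this case the martingale problem is well-posed.
\end{proposition}

\begin{proof}
Since $\lambda-B$ has dense range, existence is equivalent to admissibility. A pair $(0,\alpha\Psi)$ is clearly admissible. Conversely, \ref{A2} and Lemma~\ref{L:good} with $r=0$ give $Q(g\otimes g)(y,y)=0$ for a dense set of $y$. By continuity, $A_y=0$ for all $y$.

Let $X$ be a solution starting at $\nu$, and let $m^k_t=\E[X_t^k]$. For $g\in D$,
\[
\int_0^t\langle\alpha\Psi(g\otimes g),m^2_s\rangle\,ds=\operatorname{Var}\langle g,X_t\rangle\le\|g\|^2 .
\]
By Fatou's lemma, the left-hand side is at most $1$ whenever $g$ is a pointwise limit of continuous functions bounded by $1$. Take a finite partition of $E^\Delta$ into differences of closed sets, and average over all $g$ equal to $\pm1$ on each cell. The average of $\Psi(g\otimes g)(x,y)$ is $1$ if $x$ and $y$ lie in different cells. Letting the mesh tend to zero gives $\int_0^t\langle\alpha,m^2_s\rangle ds\le1$.

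The total jump rate of $R_k$ is therefore integrable, and $m^k_t=\nu^k+\int_0^tm^k_sR_k\,ds$ holds as an identity of finite measures. This is the forward equation of a pure jump process. Iterating the variation of constants formula shows that $m^k_t$ dominates the law of the minimal process. That process stays in the finite set $\{x_1,\ldots,x_k\}^k$ when started at $x$, so it does not explode. Hence $m^k_t$ equals its law. The moments are thus determined, and uniqueness follows from \citet[Theorem~4.4.2]{EK:05}.
\end{proof}

\subsection{A polynomial diffusion without a moment formula}

Let $\T=\R/2\pi\mathbb Z$ and $\Theta=\{-1,1\}^\N$, and let $E$ be their disjoint union. We put a Dean--Kawasaki noise on $\T$, with intensity equal to the mass of $\Theta$. The domain is so thin that mutation on $\Theta$ can compensate for it.

Choose $u_n\in C(E)$, smooth on $\T$, such that $u_n|_\Theta$ depends only on $\theta_1,\ldots,\theta_{n-1}$, and such that every tail of the sequence is dense in $C(E)$. Take $u_1(x)=2\sin x$ on $\T$ and $u_1=0$ on $\Theta$. Set
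\[
g_n=u_n+n^{-1}\theta_n1_\Theta,\qquad D=\operatorname{span}\{1,g_1,g_2,\ldots\}.
\]
Then $D$ is dense. Choose $\lambda_n>0$ recursively so that
\begin{equation}\label{eq:lambda}
\frac{2\lambda_n}n-2\|u_n\|\sum_{j<n}\lambda_j\ge\int_\T|u_n'''|\,dx .
\end{equation}
Let $\theta^{(j)}$ be $\theta$ with its $j$-th sign reversed. For $g\in D$, $x\in\T$, and $\theta\in\Theta$, define
\[
Bg(x)=0,\qquad Bg(\theta)=\sum_j\lambda_j\big(g(\theta^{(j)})-g(\theta)\big),\qquad Q(g\otimes g)(x,\theta)=g'(x)^2 .
\]
The sum is finite. We extend $Q(g\otimes g)$ symmetrically, and by zero on $\T^2\cup\Theta^2$.

\begin{proposition}\label{P:counter}
There is a solution starting at each $\nu\in M_1(E)$, but $(B,Q)$ is not admissible.
\end{proposition}

\begin{proof}
Since $Q(g\otimes g)$ vanishes on the diagonal, \ref{A1} would force $Q=\alpha\Psi$. But for $x=\pi/6$ and $\theta_1=1$ we have $g_1(x)=g_1(\theta)$ and $Q(g_1\otimes g_1)(x,\theta)=3$.

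It remains to verify the positive maximum principle. Let $p\in P^D$ be maximal at $\nu$, and put $h=\partial p(\nu)$ and $H=\partial^2p(\nu)$. Then
\begin{equation}\label{eq:cex}
Lp(\nu)=\int_\Theta Bh\,d\nu+\nu(\Theta)\int_\T\partial_1\partial_2H(x,x)\,\nu(dx).
\end{equation}
By \citet[Theorem~3.1]{CLS:19}, $h$ is maximal at every point of $\supp(\nu)$, and $\Psi(H)\le0$ on $\supp(\nu)^2$.

Write $h=c_0+\sum_nc_ng_n$. At a maximizer $\theta\in\Theta$ of $h$,
\[
h(\theta)-h(\theta^{(j)})=|h(\theta)-h(\theta^{(j)})|\ge\frac{2|c_j|}j-2\sum_{n>j}|c_n|\|u_n\| .
\]
Multiplying by $\lambda_j$, summing, and using \eqref{eq:lambda} gives $Bh(\theta)\le-\int_\T|h'''|\,dx$.

Now let $x\in\T\cap\supp(\nu)$. If $x$ is not isolated in the support, we divide $\Psi(H)(x,y)\le0$ by $(x-y)^2$ and let $y\to x$ to get $\partial_1\partial_2H(x,x)\le0$. If $x$ is isolated, it is an atom of some mass $w$. The function $s\mapsto p(\nu+w\delta_{x+s}-w\delta_x)$ is maximal at $0$, so $w\,\partial_1\partial_2H(x,x)\le|h''(x)|$.

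Take finitely many such atoms $x_1,\ldots,x_m$ in cyclic order. They are critical points of $h$, so $h''$ has a zero between any two consecutive ones. Therefore $\sum_i|h''(x_i)|\le\int_\T|h'''|\,dx$. The last integral in \eqref{eq:cex} is thus at most $\int_\T|h'''|\,dx$, and $Lp(\nu)\le0$.
\end{proof}

By Theorem~\ref{T:main}, no choice of solutions in this example has first and second moments that are polynomials of the respective degrees in the initial condition.

\appendix

\section{Proof of Theorem~\ref{T:main}: the moment formula}\label{App:A}

Let $(B,Q)$ be admissible. We already know that a solution starts at each point of $M_1(E^\Delta)$. We approximate $L$ by generators on finite simplices, for which the moment formula is automatic.

\begin{lemma}\label{L:matrix}
Let $\Phi\in D^N$, $\e>0$, and let $S\subseteq E$ be finite. There are $\tau>0$, a finite set $S'$ with $S\subseteq S'\subseteq E^\Delta$, and a random stochastic matrix $K$ on $S'$, such that $\xi=K\Phi-\Phi$ satisfies
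\[
\big|\E[\xi(x)]-\tau B\Phi(x)\big|+\big|\E[\xi(x)\xi(y)^\top]-\tau\Sigma(x,y)\big|+\E[|\xi(x)|^3]\le\e\tau,\qquad x,y\in S'.
\]
\end{lemma}

\begin{proof}
Let $X^x$ be a solution starting at $\delta_x$, and put $\zeta^x=\langle\Phi,X^x_\tau\rangle-\Phi(x)$. By \ref{F3}, uniformly in $x$ as $\tau\downarrow0$,
\[
\E[\zeta^x]=\tau B\Phi(x)+o(\tau),\qquad\E[|\zeta^x|^4]=O(\tau^2).
\]
On an extended probability space, the martingale part of $\langle\Phi,X^x\rangle$ equals $\int\sigma(X^x_s)dW_s$. Here $W$ is a Brownian motion and $\sigma(\mu)$ is the square root of the matrix $(\langle Q(\Phi_r\otimes\Phi_s),\mu^2\rangle)_{r,s}$. The function $\sigma$ is uniformly continuous. Hence $G^x=\sigma(\delta_x)W_\tau$, which has law $N(0,\tau\Sigma(x,x))$, satisfies $\E[|\zeta^x-G^x|^2]=o(\tau)$ uniformly in $x$.

Choose a finite $S'\supseteq S$ and a Borel map $\pi\colon E^\Delta\to S'$ with $|\Phi\circ\pi-\Phi|\le\tau^2$. Now realize $(G^x)_{x\in S'}$ as a centered Gaussian vector with covariances $\tau\Sigma(x,y)$. For each $x\in S'$, sample $X^x_\tau$ from its conditional law given $G^x$, and let $K(x,\fdot)$ be its image under $\pi$. Then $|\xi(x)-\zeta^x|\le\tau^2$, and the claim follows for small $\tau$.
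\end{proof}

Fix a finite $S\subseteq E$. Let $1,g_1,g_2,\ldots$ be a basis of the space $D_0$ in \ref{F2}. Apply the lemma with $\Phi=(g_1,\ldots,g_n)$ and $\e=1/n$ to get $\tau_n$, $S_n$, and $K_n$. The function $\alpha$ is bounded on the finite set $S_n^2$, and the pair $(0,\alpha\Psi)$ generates a diffusion on $M_1(S_n)$. Let $X^{n,\nu}$ start at $\nu\in M_1(S)$ and follow this diffusion. In addition, at rate $1/\tau_n$, let it jump from its current state $\mu$ to $\mu K_n$, with independent copies of $K_n$. Its generator maps $\langle f,\mu^k\rangle$ to $\langle L^n_kf,\mu^k\rangle$, where
\[
L^n_kf=\tau_n^{-1}\big(\E[K_n^{\otimes k}f]-f\big)+R_kf .
\]
This is the generator of a Markov chain on $S_n^k$, and it preserves symmetric functions. Therefore
\begin{equation}\label{eq:finite}
\E[\langle f,(X^{n,\nu}_t)^k\rangle]=\langle e^{tL^n_k}f,\nu^k\rangle .
\end{equation}

For $g\in D_0$, expand $K_n^{\otimes k}g^{\otimes k}(x)=\prod_i\big(g(x_i)+(K_ng-g)(x_i)\big)$ and compare with \eqref{eq:Lk}. Lemma~\ref{L:matrix} gives $\max_{S_n^k}|L^n_kf-L_kf|\to0$ for every $f\in D_0^{\otimes k}$. In particular, for such $f$ and $x\in S^k$, the functions $t\mapsto e^{tL^n_k}f(x)$ are Lipschitz, uniformly in $n$. By density and a diagonal argument, along a subsequence,
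\[
e^{tL^n_k}f(x)\to T^k_tf(x)\qquad\text{for all }k,\ t,\ x\in S^k,\ f\in\widehat C_\Delta(E^k).
\]
The limit is positive and unital, so it is given by a symmetric probability measure on $(E^\Delta)^k$.

For each $\nu$, \ref{F2} yields a further subsequence along which $X^{n,\nu}$ converges in law to a solution $X^\nu$. This solution is continuous, so \eqref{eq:finite} gives \eqref{eq:mom}. Taking $\nu$ uniform on $S$ and using \ref{F1} shows that $T^k_t(x,E^k)=1$. \qed

\section{Proof of Theorem~\ref{T:main}: necessity}\label{App:B}

Assume \ref{iii} or \ref{iv}. Then a solution starts at $\delta_x$ for each $x\in E$, and by \ref{F2} also for $x=\Delta$.

We first prove \ref{A2}. Let $h$ and $g=(g_1,\ldots,g_n)$ be as in that condition. For all small $s\in\R^n$,
\[
2s\cdot g-|s|^2\le\delta\wedge|g|^2\le h.
\]
Integrate against $\mu$ and take $s=\langle g,\mu\rangle$. This gives $|\langle g,\mu\rangle|^2\le\langle h,\mu\rangle$ for all $\mu$ near $\delta_x$. Now \ref{A2} follows from \ref{F3}.

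In particular, $B$ satisfies the positive maximum principle. By Lemma~\ref{L:reg}, it remains to prove \ref{A1} in two cases: under \ref{iii}, and under \ref{iv} with $B$ regular. The key is the following variance bound, in which the weights appear squared.

\begin{lemma}\label{L:var}
Let $X$ be a solution starting at $\nu=\sum_{i=1}^mw_i\delta_{y_i}$, with all $w_i>0$. Assume that $B$ is regular, or that $\E[X_t]=\sum_iw_i\E[X^i_t]$ for solutions $X^i$ starting at $\delta_{y_i}$. Let $h_i\in D$ be nonnegative with $h_i(y_i)=0$, and suppose the sets $\{h_i<\delta\}$ are disjoint for some $\delta>0$. If $f\in C_\Delta(E)$ satisfies $f^2\le c_ih_i$ on $\{h_i<\delta\}$, with $c_i\ge0$, then
\[
\limsup_{t\downarrow0}t^{-1}\E[\langle f,X_t\rangle^2]\le(m+1)\sum_iw_i^2c_iBh_i(y_i).
\]
\end{lemma}

\begin{proof}
Fix $a_i>(m+1)w_ic_i$, and let $\eta=\delta\min_ia_i$. The sets $O_i=\{a_ih_i<\eta\}$ are disjoint open neighborhoods of the $y_i$. Let $O_0$ be the complement of their union. The function $h=\min_ia_ih_i$ equals $a_ih_i$ on $O_i$, and is at least $\eta$ on $O_0$. If $\mu$ is near $\nu$, then $\mu(O_i)$ is near $w_i$ and $\mu(O_0)$ is near zero. For such $\mu$, the Cauchy--Schwarz inequality gives
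\[
\langle f,\mu\rangle^2\le(m+1)\sum_{i=0}^m\mu(O_i)\langle f^21_{O_i},\mu\rangle\le\langle h,\mu\rangle .
\]
By \ref{F3}, it suffices to show that
\begin{equation}\label{eq:glue}
\limsup_{t\downarrow0}t^{-1}\E[\langle h,X_t\rangle]\le\sum_iw_ia_iBh_i(y_i).
\end{equation}
If $\E[X_t]=\sum_iw_i\E[X^i_t]$, this follows from $h\le a_ih_i$.

If $B$ is regular, apply \eqref{eq:reg} to $\Phi=(a_ih_i)_i$ and $\phi(z)=\beta^{-1}\log\sum_ie^{-\beta z_i}$. In the limit this gives
\[
\E[\langle\phi(\Phi),X_t-\nu\rangle]\ge\E\int_0^t\langle\nabla\phi(\Phi)\cdot B\Phi,X_s\rangle\,ds .
\]
As $\beta\to\infty$, $\phi(\Phi)\to-h$ uniformly. Moreover, $-\nabla\phi(\Phi)\cdot B\Phi$ converges boundedly to a function $v$ that equals $a_iBh_i$ on $O_i$. Thus $\E[\langle h,X_t\rangle]\le\E\int_0^t\langle v,X_s\rangle ds$. Since $v$ is continuous at each $y_i$, \eqref{eq:glue} follows.
\end{proof}

\begin{proposition}\label{P:local}
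Let $\Phi\in D^N$, and let $U_1,\ldots,U_m$ be nonempty, open, and relatively compact in $E$. Assume that $\Phi(y_1),\ldots,\Phi(y_m)$ are affinely independent whenever $y_i\in\overline U_i$. Then there are points $y_i\in\overline U_i$, numbers $\alpha_{ij}=\alpha_{ji}\ge0$, and a positive semidefinite block matrix $(\Sigma_{ij})$ with $N\times N$ blocks, such that for all $g=c+v\cdot\Phi$ and all $i,j$,
\begin{equation}\label{eq:local}
Q(g\otimes g)(y_i,y_j)=\frac12\alpha_{ij}(g(y_i)-g(y_j))^2+v^\top\Sigma_{ij}v .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Pcal$ be the space of polynomials on $\R^N$ of degree at most $2m$. The idea is to extend $Q$ from affine functions of $\Phi$ to $\Pcal$, where the points can be treated separately.

\emph{Step 1: approximate extensions.} We construct points $y_i\in\overline U_i$ and symmetric bilinear forms $Q^n_{ij}=Q^n_{ji}$ on $\Pcal$. Writing $z_i=\Phi(y_i)$ and $\Ecal^n_w=\sum_{i,j}w_iw_jQ^n_{ij}$ for $w\in\R_+^m$, they will satisfy:
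\begin{enumerate}[label=(\alph*)]
\item\label{a} $\Ecal^n_w$ is positive semidefinite.
\item\label{b} If $\phi$ is constant on $\{z_i\colon w_i>0\}$, then $\limsup_n\Ecal^n_w(\phi,\phi)\le C\sum_iw_i^2|\nabla\phi(z_i)|^2$.
\item\label{c} If $\ell$ is affine, then $Q^n_{ij}(\ell,\ell)\to Q(\ell(\Phi)\otimes\ell(\Phi))(y_i,y_j)$.
\end{enumerate}
By homogeneity it is enough to consider $\sum_iw_i=1$.

Suppose first that \ref{iii} holds. Take $y_i\in U_i$ and $h_i$ from Lemma~\ref{L:good} with $r=0$. Use the solutions in \ref{iii} for $S=\{y_1,\ldots,y_m\}$. With $\nu=\sum_iw_i\delta_{y_i}$, the quantity
\[
\Ecal^n_w(\phi,\phi)=n\,\E[\langle\phi(\Phi),X^\nu_{1/n}-\nu\rangle^2]
\]
is a polynomial in $w$ of degree at most two. It is therefore a quadratic form in $w$, which defines $Q^n_{ij}$. Property \ref{a} is clear, and \ref{c} follows from \ref{F3}. For \ref{b}, apply Lemma~\ref{L:var} to the points with $w_i>0$, with $f$ equal to $\phi(\Phi)$ minus its common value there. Since $h_i\ge|\Phi-z_i|^2$, taking $\delta$ small allows any $c_i>|\nabla\phi(z_i)|^2$.

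Suppose next that \ref{iv} holds and $B$ is regular. Each element of $\Pcal$ becomes convex after adding a multiple of $(1+|z|^2)^m$. We can thus choose convex $\phi_1,\ldots,\phi_r$ forming a basis of $\Pcal$ modulo affine functions. For each $n$, choose $u^n_l$ as in \eqref{eq:reg}, with $\eta\le1/n$ small enough for Lemma~\ref{L:good}. That lemma gives $y^n_i\in U_i$ and $h^n_i\in D$, with $Bh^n_i(y^n_i)$ bounded in $n$. Passing to a subsequence, $y^n_i\to y_i$.

For $\phi=\ell+\sum_lb_l\phi_l$ with $\ell$ affine, set
\[
f^n=\ell(\Phi)+\sum_lb_lu^n_l+\ell_n(\Phi)=\phi(\Phi)+\sum_lb_ld^n_l+\ell_n(\Phi)\in D.
\]
Here $\ell_n$ is the affine function of least Euclidean norm for which $f^n(y^n_i)=\phi(z_i)$ for all $i$. It depends linearly on $\phi$, and $\ell_n\to0$ by affine independence. Define $Q^n_{ij}(\phi,\phi)=Q(f^n\otimes f^n)(y^n_i,y^n_j)$. Then \ref{c} is clear, and \ref{a} follows from \ref{F3}. On $\{h^n_i<\delta\}$, with $\delta$ small depending on $n$, we have
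\[
|f^n-f^n(y^n_i)|\le\Big(|\nabla\phi(\Phi(y^n_i))|+\frac1n+|\nabla\ell_n|+\frac{|b|}{\sqrt n}\Big)\sqrt{h^n_i}.
\]
The bracket tends to $|\nabla\phi(z_i)|$. Lemma~\ref{L:var} and \ref{F3} now give \ref{b}.

\emph{Step 2: passing to the limit.} Every $\phi\in\Pcal$ is the sum of an affine function and a polynomial vanishing at all $z_i$. By \ref{a}--\ref{c}, $\Ecal^n_w$ is therefore bounded in $n$ for each $w$. Hence so is each $Q^n_{ij}$. Let $Q_{ij}$ and $\Ecal_w$ be the limits along a subsequence.

Call $\phi$ \emph{flat at $i$} if $\nabla\phi(z_i)=0$. The limit forms obey two rules.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $\phi$ is flat at $i$ and $j$, and $\phi(z_i)=\phi(z_j)$, then $Q_{ij}(\phi,\fdot)=0$. The case $i=j$ is included.
\item\label{R2} Let $i\ne j$. The form $Q_{ij}$ is positive semidefinite on the functions that are flat at $j$. If $\phi$ and $\psi$ are flat at $j$, and $\phi(z_i)=\phi(z_j)$, then $Q_{ij}(\phi,\psi)=0$.
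\end{enumerate}
For \ref{R1}, note that by \ref{b}, $\phi$ is a null vector of the positive semidefinite forms $Q_{ii}$, $Q_{jj}$, and $Q_{ii}+2Q_{ij}+Q_{jj}$. For \ref{R2}, take $w_i=s$, $w_j=1$, and all other weights zero. If $\phi$ is flat at $j$, then
\[
\Ecal_w(\phi,\phi)=s^2Q_{ii}(\phi,\phi)+2sQ_{ij}(\phi,\phi).
\]
Divide by $s$ and let $s\downarrow0$. Property \ref{a} gives $Q_{ij}(\phi,\phi)\ge0$, and \ref{b} gives equality if $\phi(z_i)=\phi(z_j)$. The Cauchy--Schwarz inequality finishes the argument.

\emph{Step 3: the decomposition.} By Hermite interpolation, choose $e_i\in\Pcal$, flat at every index, with $e_i(z_j)=\delta_{ij}$. Choose also $\phi_{i,v}\in\Pcal$, linear in $v\in\R^N$, with $\phi_{i,v}(z_j)=0$ and $\nabla\phi_{i,v}(z_j)=\delta_{ij}v$. Let $\Ecal=\sum_{a,b}Q_{ab}$, and define
\[
v^\top\Sigma_{ij}v'=\Ecal(\phi_{i,v},\phi_{j,v'}),\qquad\alpha_{ij}=2Q_{ij}(e_i,e_i).
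\]
The block matrix is positive semidefinite by \ref{a}. We have $\alpha_{ii}=0$ by \ref{R1}. For $i\ne j$, $\alpha_{ij}\ge0$ by \ref{R2}, and $\alpha_{ij}=\alpha_{ji}$ by \ref{R1} applied to $e_i+e_j$.

In $\Ecal(\phi_{i,v},\phi_{j,v})$, the two rules remove every term $Q_{ab}$ with $\{a,b\}\ne\{i,j\}$. Thus
\[
v^\top\Sigma_{ii}v=Q_{ii}(\phi_{i,v},\phi_{i,v}),\qquad v^\top\Sigma_{ij}v=2Q_{ij}(\phi_{i,v},\phi_{j,v})\quad(i\ne j).
\]
Let $\ell(z)=c+v\cdot z$. By \ref{R1}, $Q_{ii}(\ell,\ell)=Q_{ii}(\phi_{i,v},\phi_{i,v})$. For $i\ne j$, \ref{R1} lets us replace $\ell$ in $Q_{ij}$ by $(\ell(z_i)-\ell(z_j))e_i+\phi_{i,v}+\phi_{j,v}$. Expanding and using \ref{R2} leaves
\[
Q_{ij}(\ell,\ell)=(\ell(z_i)-\ell(z_j))^2Q_{ij}(e_i,e_i)+2Q_{ij}(\phi_{i,v},\phi_{j,v}).
\]
By \ref{c}, this is \eqref{eq:local}.
\end{proof}

We can now prove \ref{A1}. Let $S=\{x_1,\ldots,x_m\}\subseteq E^\Delta$. Let $V\subseteq D$ be a finite-dimensional subspace, with basis $1,\Phi_1,\ldots,\Phi_N$, whose restrictions to $S$ fill $\R^S$. Apply Proposition~\ref{P:local} with sets $U_i$ converging to $x_i$. The case $i=j$ of \eqref{eq:local} bounds the diagonal blocks of $\Sigma$, and hence all of $\Sigma$. Choosing $g$ with $g(x_i)\ne g(x_j)$ then bounds $\alpha_{ij}$. Passing to the limit, \eqref{eq:local} holds at the points $x_i$ themselves.

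For each such pair $(S,V)$ we have obtained a function $\alpha$ on $S^2$ and a positive semidefinite kernel on $S\times V$. The kernel is bilinear in the functions and vanishes on constants. Since $D$ is dense, the pairs $(S,V)$ form a directed set that exhausts $E^\Delta$ and $D$. The bounds just used do not depend on $(S,V)$, once it contains the points and functions involved. By Tychonoff's theorem, a subnet converges pointwise to a function $\alpha$ on $(E^\Delta)^2$ and a positive semidefinite kernel on $E^\Delta\times D$. Such a kernel is the Gram kernel of vectors $A_xg$ in a Hilbert space. Bilinearity makes each $A_x$ linear, and $A_x1=0$. This is \ref{A1}. \qed

\section{Proof of Theorem~\ref{T:two}}\label{App:C}

Only uniqueness remains to be shown, and we work on $E^\Delta$. Shrinking $D$, we may assume that it has countable dimension and that the range condition still holds.

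The assumptions on $\alpha$ make $R_k$ a bounded operator on $\widehat C_\Delta(E^k)$. The pair $(B,Q-\alpha\Psi)$ is admissible; denote its operators by $L^0$ and $L^0_k=L_k-R_k$. Since $A_xg\cdot A_yg$ is continuous in $(x,y)$, the function $Ag\colon x\mapsto A_xg$ is continuous. We may thus take $\Hcal$ separable.

By Theorem~\ref{T:PMP} and the Hille--Yosida theorem, $\overline L_2$ generates a strongly continuous semigroup. By bounded perturbation, $\overline L_2-R_2$ generates one as well, denoted by $(U_t)$. Both have the core $D\otimes D$. Consequently, a locally bounded family of signed measures with
\begin{equation}\label{eq:fwd}
\langle f,m_t\rangle=\langle f,m_0\rangle+\int_0^t\langle L^0_2f,m_s\rangle\,ds,\qquad f\in D\otimes D,
\end{equation}
satisfies $\langle f,m_t\rangle=\langle U_tf,m_0\rangle$. The same holds for $L_2$ and its semigroup.

Let $X$ be a solution starting at $\nu$, and put $m^k_t=\E[X_t^k]$. The variation of constants formula for the two semigroups gives
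\begin{equation}\label{eq:duh2}
\langle f,m^2_t\rangle=\langle U_tf,\nu^2\rangle+\int_0^t\langle R_2U_{t-r}f,m^2_r\rangle\,dr .
\end{equation}
We will deduce the analogous identity for every $k$.

\medskip
\emph{Step 1: the noise.} For $g,h\in D$, the martingale parts of $\langle g,X\rangle$ and $\langle h,X\rangle$ have covariation density
\[
\langle Ag,X\rangle\cdot\langle Ah,X\rangle+\langle\alpha\Psi(g\otimes h),X^2\rangle.
\]
Factor the second term by a Cholesky decomposition along a basis of $D$. The martingale representation theorem \citep[Theorem~8.2]{DZ:92} gives, on an extended space, a cylindrical Brownian motion $W$ on $\Hcal$ such that
\[
d\langle g,X_t\rangle=\langle Bg,X_t\rangle dt+\langle Ag,X_t\rangle\cdot dW_t+dM^g_t .
\]
The $M^g$ are continuous martingales orthogonal to $W$, with $d[M^g,M^h]=\langle\alpha\Psi(g\otimes h),X^2\rangle dt$.

Let $\Gcal_s=\Fcal_s\vee\sigma(W)$. For $t\ge s$, a square integrable adapted $H$, and a square integrable martingale $N$ orthogonal to $W$, we have
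\begin{equation}\label{eq:filter}
\E\Big[\int_s^tH_r\cdot dW_r\Bigm|\Gcal_s\Big]=\int_s^t\E[H_r\mid\Gcal_s]\cdot dW_r,\qquad\E[N_t-N_s\mid\Gcal_s]=0 .
\end{equation}
As usual in filtering, this follows by testing against bounded $\Fcal_s$-measurable variables times stochastic exponentials of Wiener integrals over $[s,\infty)$. In particular, each $M^g$ is a $(\Gcal_s)$-martingale.

\medskip
\emph{Step 2: the transport kernels.} Apply Step~1 to a solution for $L^0$ starting at $\delta_x$, and condition on $W$. By \eqref{eq:filter} we obtain random probability measures $K_t(x,\fdot)$, which are functionals of $(W_r)_{r\le t}$, such that
\[
dK_tg(x)=K_tBg(x)\,dt+K_tAg(x)\cdot dW_t,\qquad K_0g=g.
\]
Realize them for all $x$ with the same $W$. By It\^o's formula, $\E[K_t(x,\fdot)\otimes K_t(y,\fdot)]$ solves \eqref{eq:fwd}. Hence
\[
\E[K_tg(x)K_tg(y)]=U_t(g\otimes g)(x,y).
\]
Together with the equation, this shows that $K_tg(x)$ is continuous in $(t,x)$ in $L^2$. We can therefore fix a jointly measurable version of $K$. Let $K_{s,t}$ be the functional $K_{t-s}$ evaluated at the increments of $W$ after time $s$. It is independent of $\Fcal_s$.

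\medskip
\emph{Step 3: the linear equation.} Let $(Y_t)_{t\ge s}$ be an adapted process of signed measures whose total variation is locally bounded in $L^2$. Suppose that
\[
d\langle g,Y_t\rangle=\big(\langle Bg,Y_t\rangle+\langle g,\rho_t\rangle\big)dt+\langle Ag,Y_t\rangle\cdot dW_t+dN^g_t,\qquad g\in D.
\]
Here $\rho$ is a bounded progressive process of signed measures, and the $N^g$ are square integrable martingales orthogonal to $W$. We claim that
\begin{equation}\label{eq:lin}
\E[\langle g,Y_t\rangle\mid\Gcal_s]=\langle K_{s,t}g,Y_s\rangle+\E\Big[\int_s^t\langle K_{r,t}g,\rho_r\rangle\,dr\Bigm|\Gcal_s\Big].
\end{equation}
By the stochastic Fubini theorem, $Y_sK_{s,t}+\int_s^t\rho_rK_{r,t}\,dr$ solves the same equation with $N=0$. Subtracting it, we may assume $Y_s=0$ and $\rho=0$. By \eqref{eq:filter}, $\overline Y_t=\E[Y_t\mid\Gcal_s]$ then solves the equation with $N=0$. Thus $\E[\overline Y_t\otimes\overline Y_t]$ solves \eqref{eq:fwd} from time $s$, with initial value zero. It vanishes, so $\overline Y_t=0$, which proves the claim.

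\medskip
\emph{Step 4: representation of $X$.} Fix $t$ and $g\in D$. Taking $Y=X$ in \eqref{eq:lin} gives
\begin{equation}\label{eq:cond}
\E[\langle g,X_t\rangle\mid\Gcal_s]=\langle K_{s,t}g,X_s\rangle .
\end{equation}
For $\psi_r(x)=1_F1_{(s,t]}(r)h(x)$, with $F\in\Gcal_s$ and $h\in D$, define $\int_0^t\psi\,dM=1_F(M^h_t-M^h_s)$. Since $\alpha$ is bounded, this integral extends by linearity and $L^2$-continuity to all bounded $(\Gcal_r)$-predictable integrands $\psi_r(x)$. It yields continuous $(\Gcal_r)$-martingales with covariation density $\langle\alpha\Psi(\psi_r\otimes\psi'_r),X_r^2\rangle$.

Now apply \eqref{eq:lin} to $Y_r=(M^h_r-M^h_s)X_r$. By the product rule, the source term is given by $\langle g,\rho_r\rangle=\langle\alpha\Psi(g\otimes h),X_r^2\rangle$, and it is bounded. We obtain
\begin{equation}\label{eq:corr}
\E\Big[\langle g,X_t\rangle\int_0^t\psi\,dM\Big]=\E\int_0^t\langle\alpha\Psi(K_{r,t}g\otimes\psi_r),X_r^2\rangle\,dr,
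\end{equation}
first for elementary $\psi$ and then for all $\psi$. Define the continuous $(\Gcal_s)$-martingale
\[
Z_s=\langle K_{0,t}g,\nu\rangle+\int_0^sK_{r,t}g\,dM_r,\qquad s\le t.
\]
By \eqref{eq:cond} and \eqref{eq:corr}, $\E[\langle g,X_t\rangle Z_t]=\E[Z_t^2]$. By the independence of $K_{r,t}$ and $X_r$, $\E[Z_t^2]$ is the right-hand side of \eqref{eq:duh2} for $f=g\otimes g$. It therefore equals $\E[\langle g,X_t\rangle^2]$. It follows that $Z_t=\langle g,X_t\rangle$. Then \eqref{eq:cond} gives $Z_r=\langle K_{r,t}g,X_r\rangle$ almost surely for each $r$.

\medskip
\emph{Step 5: all moments.} Define the probability kernels $U^k_t(x,\fdot)=\E[K_t(x_1,\fdot)\otimes\cdots\otimes K_t(x_k,\fdot)]$. They do not depend on $X$. It\^o's formula for $Z^k$ yields
\[
\langle g^{\otimes k},m^k_t\rangle=\langle U^k_tg^{\otimes k},\nu^k\rangle+\int_0^t\langle R_kU^k_{t-r}g^{\otimes k},m^k_r\rangle\,dr .
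\]
The functions $g^{\otimes k}$, $g\in D$, determine symmetric measures, and $R_k$ is a bounded signed kernel. Gronwall's inequality in total variation shows that $m^k_t$ is the same for all solutions starting at $\nu$. Hence the one-dimensional distributions are unique, and uniqueness in law follows from \citet[Theorem~4.4.2]{EK:05}. \qed

\end{document}
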